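# Memory principle and the range of Lyapunov spectra of fractional order systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impulsive Caputo equations with fixed and with changing lower limit are compared through their Lyapunov exponents. For the fixed lower limit, all possible Lyapunov spectra are determined, for commensurate and incommensurate orders. If the order is $q$, the dimension is $n\ge2$ and the Jacobian is bounded by $M$, they are exactly the sequences $M^{1/q}\ge\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\sum_j\lambda_j\le nM^{1/q}$. Thus a planar system can have infinitely many positive exponents, while a scalar one has at most one. The Matlab code for Lyapunov exponents, which changes the lower limit, cannot determine this spectrum: systems with any two admissible spectra can give the same output for every renormalization step.

## 1. Introduction

Fractional Differential Equations (FDEs) are used in physics, biology and engineering to model processes that depend on their past. When impulses act on such a process, one has to decide what happens to this past. Caputo's derivative can keep a Fixed Lower Limit (FLL) at the initial time [1], or it can have a Changing Lower Limit (CLL), moved to each impulse.

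This choice matters for Lyapunov Exponents (LEs). The Matlab codes of [2, 3] adapt Benettin's algorithm [4] and interrupt the integration periodically to apply the Gram–Schmidt (G-S) procedure. Danca and Fečkan [5] identified the code as a CLL algorithm and concluded that it has full memory, as the FLL algorithm does. The recent QR version [6] relies on this conclusion, and describes the choice of the renormalization step as empirical.

Several results on LEs of FDEs are available. Li et al. [7] bounded the exponents of the finite-dimensional variational equation. Cong, Doan and Tuan [8] proved that nontrivial solutions of bounded linear Caputo systems have nonnegative exponents. A numerical method that retains the history was proposed in [9], and growing Floquet solutions were studied by Haacker et al. [10]. For scalar equations, Khalid [11] showed that frequent restarts lead, after normalization, to an equation without memory, and that restarts turn algebraic decay into exponential decay. To our knowledge, these works leave open how many positive exponents the memory can carry and which values they can take.

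This paper has two aims. The first is to answer that question completely. After an integer order estimate in Section 2, a sharp bound for the growth of volumes (Theorem 1) and a description of all FLL spectra (Theorem 2) are given in Section 3. The second aim is to decide whether the code retains this spectrum. Section 4 shows that no choice of the step, and no extrapolation in the step, recovers it in general (Theorem 3). The construction behind Theorems 2 and 3 is in the Appendices.

Some tools are borrowed. The memory is described by the diffusive representation [12]. The volume estimate uses the trace method [13], and the scalar case uses the Karlin–McGregor idea of non-colliding paths [14]. Redistributing exponents under majorization constraints is familiar for finite-dimensional cocycles [15].

Throughout, $q=(q_1,\dots,q_n)\in(0,1)^n$, and functions of $q$ are diagonal matrices, for example $t^q=\operatorname{diag}(t^{q_i})$. In the commensurate case $q$ is a number. Matrix norms are Euclidean operator norms.

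## 2. Impulsive differential equations of integer order

Let a solution of $x'=f(t,x)$, $x\in\mathbb R^n$, receive small impulses $y_1,\dots,y_m$ at times $t_1<\dots<t_m$. Put $y(t)=\sum_{t_i\le t}y_i$ and $A(t)=D_xf(t,x(t))$. The linear response solves
$$\xi(t)=y(t)+\int_0^tA(r)\xi(r)\,dr. \tag{2.1}$$
The standing assumption is

**(H)** $A$ is continuous and bounded on $[0,\infty)$.

On finite intervals, bounded measurable coefficients are also allowed. After $t_m$ the response is determined by the vector $\xi(t_m^+)$, so there are at most $n$ growth rates.

For a bounded operator $U$ on a Hilbert space, let
$$\alpha_j(U)=\sup_{\dim V=j}\ \inf_{z\in V,\,\|z\|=1}\|Uz\|$$
be its singular values. Then $\|\wedge^lU\|=\alpha_1(U)\cdots\alpha_l(U)$ [13, Ch. V]. For a matrix $A$, put $A_s=(A+A^\top)/2$ and
$$\gamma_j(A)=\sup\{\lambda>0:\ A_s-\lambda^q\text{ has at least } j\text{ positive eigenvalues}\},$$
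with $\sup\emptyset=0$. Thus $\gamma_j=0$ for $j>n$. In the commensurate case $\gamma_j=(a_j)_+^{1/q}$, where $a_1\ge\dots\ge a_n$ are the eigenvalues of $A_s$.

FDEs will be approximated by finite-dimensional systems
$$z'=L(t)z,\qquad L(t)=-S+BA(t)B^\top, \tag{2.2}$$
where $S=S^\top\ge0$ and $B^\top(\lambda+S)^{-1}B\le\lambda^{-q}$ for all $\lambda>0$.

**Lemma 1.** *The evolution operator $X$ of (2.2) over $[0,\tau]$ satisfies*
$$\|\wedge^lX\|\le\exp\int_0^\tau\sum_{j\le l}\gamma_j(A(t))\,dt .$$
*If $n=1$, then $\alpha_2(X)\le1$.*

*Proof.* The assumption means $\|\lambda^{q/2}B^\top(\lambda+S)^{-1/2}\|\le1$. With $v=B^\top z$, this gives
$$z^\top(L-\lambda)z\le v^\top(A_s-\lambda^q)v .$$
If the $j$th largest eigenvalue of $L_s$ exceeds $\lambda>0$, the left side is positive definite on a $j$-dimensional subspace. Then $A_s-\lambda^q$ has at least $j$ positive eigenvalues. Hence that eigenvalue of $L_s$ is at most $\gamma_j(A)$. The logarithmic derivative of an $l$-volume is at most the sum of the $l$ largest eigenvalues of $L_s$, which proves the first claim.

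Let $n=1$. By Householder reduction, choose an orthonormal basis with $e_1$ parallel to $B$ in which $-S$ is tridiagonal with nonnegative off-diagonal entries. Then $L(t)$ differs from $-S$ only in the entry $(1,1)$.

In the basis $e_i\wedge e_j$, $i<j$, the generator of $\wedge^2X$ is the principal submatrix of $L\otimes I+I\otimes L$ indexed by $i<j$. Since $j\ge2$, it is also the corresponding submatrix of $L\otimes I-I\otimes S$. The latter matrix has nonnegative off-diagonal entries. Therefore the entries of $\wedge^2X$ lie between $0$ and the corresponding entries of $X\otimes e^{-\tau S}$. It follows that $\alpha_1(X)\alpha_2(X)\le\|X\|\,\|e^{-\tau S}\|\le\alpha_1(X)$. ∎

## 3. Impulsive fractional differential equations

### 3.1. Fixed lower limit

For the FLL algorithm, (2.1) becomes
$$\xi(t)=y(t)+\int_0^tg(t-r)A(r)\xi(r)\,dr,\qquad g(t)=\frac{t^{q-1}}{\Gamma(q)}. \tag{3.1}$$
With $\mu(s)=\pi^{-1}\sin(\pi q)s^{-q}$ one has
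$$g(t)=\int_0^\infty e^{-ts}\mu(s)\,ds,\qquad \lambda^{-q}=\int_0^\infty\frac{\mu(s)}{\lambda+s}\,ds .$$
So the past enters the future through the function $z(s)=\int_0^te^{-(t-r)s}A(r)\xi(r)\,dr$. This *memory state* belongs to the Hilbert space $H$ of functions $z:(0,\infty)\to\mathbb R^n$ with $\|z\|^2=\int z^\top\mu z\,ds<\infty$. Note that nonzero constants do not belong to $H$.

Let $F_t$ be multiplication by $e^{-ts}$ on $H$. On an interval $[0,\tau]$ define
$$(\mathcal Oz)(t)=\int_0^\infty e^{-ts}\mu(s)z(s)\,ds,\qquad (\mathcal Cu)(s)=\int_0^\tau e^{-(\tau-t)s}u(t)\,dt,\qquad \mathcal Iu=g*u .$$
Since $|\mathcal Oz(t)|\le\|g(2t)\|^{1/2}\|z\|$, the operator $\mathcal O:H\to L^2(0,\tau)$ is Hilbert–Schmidt. Up to the reflection $t\mapsto\tau-t$, its adjoint is $\mathcal C$. The convolution $\mathcal I$ is compact on $L^2(0,\tau)$.

A state $z$ produces the *output* $\xi=(I-\mathcal IA)^{-1}\mathcal Oz$ and the new state $Uz$, where
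$$U=F_\tau+\mathcal CA(I-\mathcal IA)^{-1}\mathcal O. \tag{3.2}$$
The inverse exists because $\mathcal IA$ is a contraction for the norm $\|e^{-ct}\xi\|_{L^2}$ when $c$ is large. The same is true for the norm $\sup t^{1/2}e^{-ct}|\xi(t)|$, so outputs are continuous on $(0,\tau]$.

Write $U(t,r)$ for the operator belonging to $[r,t]$. Fubini's theorem gives $U(t,r')U(r',r)=U(t,r)$ for $r\le r'\le t$.

**Lemma 2.**

i) *$U^*$ is the operator belonging to $A(\tau-t)^\top$.*

ii) *$U$ is norm continuous under bounded almost everywhere convergence of $A$.*

iii) *$\alpha_j(U)\ge1$ for all $j$.*

iv) *$U$ is injective and has dense range.*

v) *The output of a nonzero state vanishes identically on no interval.*

*Proof.* Taking adjoints in (3.2) and reflecting time gives i).

In ii), the multiplication operators and their adjoints converge strongly. Since $\mathcal C$ and $\mathcal I$ are compact, $\mathcal CA$ and $\mathcal IA$ converge in norm.

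For iii), $U-F_\tau$ is compact. Hence the norm of $U-I$ on the functions supported in $(0,\delta)$ tends to zero with $\delta$.

If $Uz=0$, then $z(s)=-\int_0^\tau e^{ts}A\xi\,dt$. This is an entire function of exponential type, bounded for $\operatorname{Re}s\le0$. Its primitive is $O(1+|s|)$ there, and also on $(0,\infty)$, by Cauchy–Schwarz and $z\in H$. By the Phragmén–Lindelöf principle in the two right quadrants, the primitive is linear. So $z$ is constant, hence zero. Together with i), this proves iv).

If the output vanishes on $(r,r')$, then the Laplace transform of $\mu\,U(r,0)z$ vanishes on an interval. Thus $U(r,0)z=0$, and $z=0$ by iv). ∎

**Definition.** The coefficient $A$ has *Lyapunov spectrum* $\lambda_1\ge\lambda_2\ge\cdots$ if, for all $j\ge1$ and $r\ge0$,
$$\lambda_j=\lim_{t\to\infty}\frac1t\ln\alpha_j(U(t,r)).$$

The following estimate does not require these limits to exist.

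**Theorem 1.** *For all $l\ge1$ and $t\ge r\ge 0$,*
$$1\le\|\wedge^lU(t,r)\|\le\exp\int_r^t\sum_{j=1}^{\min(l,n)}\gamma_j(A(u))\,du. \tag{3.3}$$
*If $n=1$, then $\alpha_j(U(t,r))=1$ for all $j\ge2$.*

*Proof.* Put $s_N=\lceil Ns\rceil/N$. In $F_\tau,\mathcal O,\mathcal C$ and the integral for $g$, replace $e^{-ts}$ by $e^{-ts_N}\mathbf 1_{s\le N}\le e^{-ts}$. The multipliers converge uniformly to that of $F_\tau$. By dominated convergence, the approximations of $\mathcal O$ and $\mathcal C$ converge in Hilbert–Schmidt norm, and those of $g$ converge in $L^1(0,\tau)$. So the resulting operators $U_N$ converge to $U$ in norm.

Let $H_N$ consist of the functions that are constant on each interval $((i-1)/N,i/N]$ and vanish for $s>N$. Both $H_N$ and $H_N^\perp$ are invariant under $U_N$. On $H_N^\perp$, the operator $U_N$ is a contraction. On $H_N$ it is the evolution operator $X$ of (2.2), with $Sz=s_Nz$ and $Bv=v\mathbf 1_{s\le N}$. Here
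$$B^\top(\lambda+S)^{-1}B=\int_0^N\frac{\mu(s)}{\lambda+s_N}\,ds\le\lambda^{-q}.$$
Since $\alpha_j(U_N)\le\max(\alpha_j(X),1)$, the upper bounds follow from Lemma 1 as $N\to\infty$. The lower bounds are Lemma 2 iii). ∎

*Example 1.* The dark matter system considered in [5] is commensurate, with
$$f(x)=(x_2x_3-x_1,\ (x_3-5)x_1-x_2,\ 1-x_1x_2).$$
Its symmetrized Jacobian has eigenvalues $0$ and $-1\pm|x_3-5/2|$. Along any trajectory with a Lyapunov spectrum,
$$\sum_{j=1}^\infty\lambda_j\le\liminf_{t\to\infty}\frac1t\int_0^t\big(|x_3(r)-5/2|-1\big)_+^{1/q}dr .$$

The positive $\lambda_j$ can be observed in $\mathbb R^n$, without reference to $H$. Put $\chi(\xi)=\limsup_{t\to\infty}t^{-1}\ln|\xi(t)|$.

**Proposition 1.** *Let $A$ have spectrum $(\lambda_j)$ and be invertible on $[r_0,r]$, $r_0<r$. Consider the space of responses (3.1) to finite families of impulses in $[r_0,r]$ with sum zero. For each $\gamma>0$, the responses with $\chi(\xi)<\gamma$ form a subspace of codimension $\#\{j:\lambda_j\ge\gamma\}$.*

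*Proof.* For $t>r$ the response is the output of the state $z=\mathcal CA(I-\mathcal IA)^{-1}y$, where the operators refer to $[r_0,r]$. These states are dense in $H$. Indeed, step functions are dense in $L^2$, $A(I-\mathcal IA)^{-1}$ is invertible, and $\mathcal C$ has dense range because $\mathcal O$ is injective.

With $z(t)=U(t,r)z$, there is a constant $C$ such that
$$|\xi(t+1)|\le C\|z(t)\|,\qquad\|z(t+1)\|\le\|z(t)\|+C\|\xi\|_{L^2(t,t+1)} .$$
So $\chi(\xi)<\gamma$ exactly when $\|z(t)\|$ has upper growth rate less than $\gamma$.

We use Ruelle's deterministic theorem [16, §1] in the following form. Suppose the successive products of uniformly bounded operators on a Hilbert space have singular value growth rates $\lambda_j$, existing as finite limits, and $\lambda_Q\ge\gamma>\lambda_{Q+1}$. Then the vectors with upper growth rate less than $\gamma$ form a closed subspace of codimension $Q$.

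Here $Q=\#\{j:\lambda_j\ge\gamma\}$ is finite by (3.3), and the case $Q=0$ is immediate. Intersecting with a dense subspace preserves this codimension. ∎

Fix $M>0$. Order the coordinates so that the numbers $\Lambda_i=M^{1/q_i}$ are nonincreasing, and put $\Lambda_i=0$ for $i>n$. The next proposition is proved in Appendices A–C.

**Proposition 2.** *Let $n\ge2$, $M'>0$ and $0<\theta\le1$. Suppose $\lambda_1\ge\lambda_2\ge\dots\ge0$ and $\sum_{j\le l}\lambda_j\le\theta\sum_{j\le l}\Lambda_j$ for all $l$. Then $(\lambda_j)$ is the spectrum of a smooth coefficient $A(t)=a(t)I+A_1(t)$, vanishing near $t=0$, such that:*

i) *$-M'\le a\le M$, $\|A_1\|\le M$, $aA_1=0$, and $A_1(t)\to0$ as $t\to\infty$;*

ii) *$a=M$ on a set of density $\theta$ that is a union of intervals whose lengths tend to infinity;*

iii) *if $\theta<1$, then $a=-M'$ on such a union of density $1-\theta$.*

The idea is as follows. The phases $a=M$ amplify $n$ directions of $H$. The small term $A_1$ prevents the amplified states from being amplified again too soon. They wait in the memory while other states grow.

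**Theorem 2.** *Consider continuous coefficients with $\|A(t)\|\le M$.*

i) *For $n=1$, the Lyapunov spectra are exactly the sequences $(\lambda,0,0,\dots)$ with $0\le\lambda\le\Lambda_1$.*

ii) *For $n\ge2$, they are exactly the sequences $\lambda_1\ge\lambda_2\ge\dots\ge0$ with*
$$\lambda_1+\dots+\lambda_l\le\Lambda_1+\dots+\Lambda_{\min(l,n)},\qquad l=1,2,\dots \tag{3.4}$$

*Every such sequence is attained by a smooth coefficient. In the commensurate case, (3.4) reads $\lambda_1\le M^{1/q}$ and $\sum_j\lambda_j\le nM^{1/q}$.*

*Proof.* Since $A_s-\lambda^q\le MI-\lambda^q$, one has $\gamma_j(A)\le\Lambda_j$. Necessity follows from Theorem 1 and Lemma 2 iii).

For $n=1$, the constant $A=\lambda^q$ gives $\|U(t,r)\|=e^{\lambda(t-r)}$. This is clear for $\lambda=0$ and follows from (B.1) below for $\lambda>0$. For $n\ge2$, apply Proposition 2 with $\theta=1$ and $M'=M$. ∎

**Remark 1.**

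i) For $n=2$ and $M=1$, the sequence $1,\frac12,\frac14,\dots$ is a spectrum for all orders.

ii) Lemma 4 gives planar periodic systems with arbitrarily many simple multipliers outside the unit circle. By Lemma 2 ii), these persist under small perturbations of the same period.

iii) FLL impulses do more than translate a solution, contrary to a statement in [5]. For $f(x)=x$, an impulse $y_1$ changes the solution by $y_1E_q((t-t_1)^q)$, where $E_q$ is the Mittag-Leffler function.

### 3.2. Changing lower limit

For the CLL algorithm, the response on $[t_k,t_{k+1})$ solves
$$\xi(t)=\xi(t_k^+)+\int_{t_k}^tg(t-r)A(r)\xi(r)\,dr. \tag{3.5}$$
Hence $\xi(t_{k+1}^-)=\Phi_k\xi(t_k^+)$, where the matrix $\Phi_k$ depends only on the restriction of $A$ to that interval. Uniqueness in (3.5) gives the following property (compare the scalar product formula in [11]).

**Proposition 3.** *The CLL responses to impulses applied up to $t_k$, restricted to $t\ge t_k$, span a space of dimension at most $n$.*

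The formula in [5] that expresses a CLL solution through all previous intervals only reconstructs $x(t_k^+)$. The same formula holds for $q=1$. By Proposition 1 and Theorem 2, FLL responses to impulses in one bounded interval can instead have infinitely many different growth rates.

## 4. Memory principle in the Matlab code for LEs

In this section the order is commensurate and $h$ denotes the renormalization step `h_norm`. The integration between the nodes $t_k=kh$ is taken to be exact, so that only the effect of the restarts is measured.

The code [2] solves (3.5) along its own restarted trajectory. At each node it factors
$$\Phi_kQ_k=Q_{k+1}R_k,\qquad Q_0=I,$$
with $Q_k$ orthogonal and $R_k$ upper triangular with positive diagonal. Its limiting outputs are
$$\nu_i(h)=\lim_{m\to\infty}\frac1{mh}\sum_{k<m}\ln(R_k)_{ii},\qquad i=1,\dots,n .$$
The QR version [6] gives the same numbers.

**Theorem 3.** *Let $n\ge2$, and let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be summable.*

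i) *For every $M>0$ satisfying (3.4), there is a system ${}^cD_0^qx=A(t)x$, with $A$ smooth, $\|A\|\le M$ and spectrum $(\lambda_j)$, such that*
$$\nu_1(h)=\dots=\nu_n(h)=h^{-1}\ln E_q(Mh^q)\quad\text{for every }h>0. \tag{4.1}$$

ii) *For every $h>0$ and $\nu\in\mathbb R$, there is a smooth bounded $A$ with spectrum $(\lambda_j)$ and $\nu_1(h)=\dots=\nu_n(h)=\nu$.*

iii) *With $M$ as in i), a smooth autonomous system in $\mathbb R^{n+1}$ has a trajectory with spectrum $(\lambda_j)$ such that the code, started at the same point, returns $0$ and the $n$ numbers (4.1) for every $h>0$.*

*Proof.* Take $A=aI+A_1$ from Proposition 2. Let $\varphi_k$ be the scalar analogue of $\Phi_k$ for the coefficient $a$, and put $L=\max(M,M')$. The scalar comparison bounds of Cong and Tuan [17] give
$$0<E_q(-Lh^q)\le\varphi_k\le E_q(Lh^q).$$
Since $A_1(t)\to0$, the fractional Gronwall inequality gives $\Phi_k-\varphi_kI\to0$. The diagonal entries of $R_k$ lie between the extreme singular values of $\Phi_k$. Hence $\ln(R_k)_{ii}=\ln\varphi_k+o(1)$, and Proposition 2 ii), iii) yields
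$$h\nu_i(h)=\theta\ln E_q(Mh^q)+(1-\theta)\ln E_q(-M'h^q). \tag{4.2}$$

For i), take $\theta=1$ and $M'=M$.

For ii), take $\theta=1/2$. Choose $M$ so large that $M^{1/q}\ge2\sum_j\lambda_j$ and $\ln E_q(Mh^q)>2h\nu$. As $M'$ increases from $0$ to $\infty$, $E_q(-M'h^q)$ decreases continuously from $1$ to $0$. Some $M'$ therefore makes (4.2) equal to $h\nu$.

For iii), take $A$ from i), put $\psi(w)=(\Gamma(1+q)w_+)^{1/q}$, and consider
$${}^cD_0^qw=1,\qquad{}^cD_0^qx=A(\psi(w))x,\qquad(w,x)(0)=0 .$$
The vector field is smooth because $A$ vanishes near $0$. The solution has $\psi(w(t))=t$ and $x=0$, so its Jacobian is $\operatorname{diag}(0,A(t))$. The first block adds a contraction to $U$. By Lemma 2 iii), this does not change the singular values.

In the code, $x=0$ and $\Gamma(1+q)w(t)=kh^q+(t-kh)^q$ on $[t_k,t_{k+1}]$. The G-S procedure preserves the two blocks, and the first block gives the output $0$.

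The set $\{a\ne M\}$ has density zero. So does its image under $t\mapsto t^q$, by integration by parts. The function $kh^q+(t-kh)^q$ grows linearly and has derivative at least $qh^{q-1}$ between the nodes. Hence $\{t:a(\psi(w(t)))\ne M\}$ also has density zero. If $m_k$ is its measure in $[t_k,t_{k+1}]$, Gronwall's inequality gives $|\varphi_k-E_q(Mh^q)|\le Cm_k^q$ for the new scalar factors. The averages of $m_k^q$ tend to zero, and $A_1(\psi(w(t)))\to0$. So (4.1) follows as before. ∎

**Remark 2.**

i) Taking all $\lambda_j=0$ in part i), the code reports $n$ positive exponents for every $h$, although the system has none. These outputs tend to $M^{1/q}$ as $h\to\infty$.

ii) Taking $\nu<0$ in part ii), the code reports only negative exponents for a system that may have infinitely many positive ones.

iii) The coefficients are specially constructed, and the trajectory in part iii) is unbounded. The theorem excludes a general justification of the code. It does not estimate its error for a particular model.

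## Conclusion

The Lyapunov spectra of FLL systems with bounded Jacobian have been determined for all dimensions and all orders in $(0,1)$. A scalar equation has at most one positive exponent. From dimension two on, the only restrictions are nonnegativity and (3.4). The CLL algorithm passes only $n$ numbers across each node, and the outputs of the Matlab code, even for all steps together, do not determine the FLL spectrum. It remains open which spectra occur on bounded trajectories of autonomous systems.

## Appendices

In the Appendices $n\ge2$ and $\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_n)$. Define $\mathcal E:\mathbb R^n\to H$ by $(\mathcal Ev)(s)=\Lambda(s+\Lambda)^{-1}v$. Then
$$\mathcal E^*z=\int_0^\infty\Lambda e^{-\Lambda t}(\mathcal Oz)(t)\,dt .$$
Appendix B shows that $\mathcal E^*z$ determines the part of $z$ amplified by $A=MI$.

### A. Reading the memory with a small coefficient

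**Lemma 3.** *For every $J\ge1$ and $\eta>0$, there are $\tau>0$ and smooth coefficients $A_p$ on $[0,\tau]$ with $\|A_p\|\le\eta$. They depend continuously on $p=(p_0,\dots,p_{J-1})$ in a closed ball about $0$ in $(\mathbb R^{n\times n})^J$, and their operators $G_p$ satisfy*
$$\mathcal E^*G_pz=\int_0^\infty\widehat V_p(s)\mu(s)z(s)\,ds,\qquad\widehat V_p(s)=\sum_{j<J}p_js^j+O(s^J), \tag{A.1}$$
*uniformly in $s\ge0$ and $p$.*

*Proof. Step 1: a path of invertible matrices.* Put $\psi_j(t)=j!\,t^{j-q}/\Gamma(j+1-q)$, so that $g*\psi_j=t^jI$. Let $GL^+$ be the connected group of matrices with positive determinant. Consider the vectors
$$(Y\psi_j(t))_{j<J},\qquad Y\in GL^+,\quad t\in(\tfrac14,\tfrac12).$$
They lie in no closed half-space through $0$. Indeed, suppose $\langle\sum_jP_j\psi_j(t),Y\rangle\ge0$ for all such $Y,t$, in the Frobenius product. Since $n\ge2$, the closure of $GL^+$ contains every matrix unit and its negative. So $\sum_jP_j\psi_j(t)=0$ on the interval, and all $P_j$ vanish.

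Consequently, $0$ is interior to the convex hull of finitely many of these vectors. After a small perturbation, their times are distinct. Choose a smooth path $Y_1:[0,1)\to GL^+$ that takes the selected values at the selected times and equals $g(1-t)$ on $[\frac34,1)$.

The vectors $(\int\rho Y_1\psi_j\,dt)_{j<J}$, with $0\le\rho\in C_c^\infty(\frac14,\frac12)$, form a dense convex cone. This cone is therefore the whole space. Thus, for some $\rho$, the invertible path $Y_0=(1+\rho)Y_1$ satisfies $\int_0^1Y_0\psi_j\,dt=0$ for all $j<J$.

The function $Z(t)=Y_0(t)-g(1-t)$ is smooth and vanishes for $t\ge\frac34$. So does
$$W_0(t)=-\int_t^1Z'(r)\frac{(r-t)^{-q}}{\Gamma(1-q)}\,dr .$$
Abel inversion and Fubini's theorem give
$$Y_0(t)=g(1-t)+\int_t^1W_0(r)g(r-t)\,dr,\qquad I+\int_0^1t^jW_0(t)\,dt=0\quad(j<J). \tag{A.2}$$

*Step 2: rescaling.* Choose scalar functions $\phi_j\in C_c^\infty(\frac14,\frac12)$ with $\int t^i\phi_j\,dt=\delta_{ij}$ for $i,j<J$. Put
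$$d_j=\int_0^\infty(1+r/\tau)^j\Lambda e^{-\Lambda r}dr-I=O(1/\tau),\qquad W=W_0+\sum_{j<J}\big((-\tau)^{-j}j!\,p_j-d_j\big)\phi_j .$$
Define $V(t)=\tau^{-1}W(t/\tau)$ for $t\le\tau$, and $V(t)=\Lambda e^{-\Lambda(t-\tau)}$ for $t>\tau$. By (A.2), $\int_0^\infty t^jV\,dt=(-1)^jj!\,p_j$ for $j<J$. By Taylor's formula, the Laplace transform $\widehat V_p$ of $V$ has the expansion in (A.1).

Next put
$$\kappa(t)=\int_0^\infty\Lambda e^{-\Lambda r}g(t+r)\,dr,\qquad Y(t)=\kappa(\tau-t)+\int_t^\tau V(r)g(r-t)\,dr .$$
As $\tau\to\infty$ and $p\to0$, we have $Y(\tau t)\tau^{1-q}\to Y_0(t)$ uniformly on $[0,\frac34]$. So we may define $A_p=Y^{-1}V$ on $[0,\frac34\tau]$ and $A_p=0$ afterwards. On the first interval,
$$A_p(\tau t)=\tau^{-q}(Y_0(t)+o(1))^{-1}W(t).$$
This has norm at most $\eta$ for a large fixed $\tau$ and all small $p$.

*Step 3: the identity.* Let $\xi=\mathcal Oz+\mathcal Iu$ with $u=A_p\xi$. Then $Yu=V\xi$, so
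$$\int_0^\tau\kappa(\tau-t)u\,dt=\int_0^\tau(Yu-V\mathcal Iu)\,dt=\int_0^\tau V\mathcal Oz\,dt .$$
The left side equals $\mathcal E^*\mathcal Cu$. Also $\mathcal E^*F_\tau z=\int_\tau^\infty V\mathcal Oz\,dt$. Adding the two identities proves (A.1). ∎

### B. Periodic coefficients

First consider one component with a constant coefficient $a\ne0$. By (3.2) and Lemma 2 i), its evolution is a strongly continuous self-adjoint semigroup $e^{tL_a}$. The Laplace transform gives
$$\big((\zeta-L_a)^{-1}z\big)(s)=\frac1{\zeta+s}\left[z(s)+\frac1{a^{-1}-\zeta^{-q}}\int_0^\infty\frac{\mu(\sigma)z(\sigma)}{\zeta+\sigma}\,d\sigma\right]. \tag{B.1}$$
Hence $L_a\le0$ for $a<0$. For $a>0$, the positive spectrum is the simple eigenvalue $a^{1/q}$, with eigenfunction $(s+a^{1/q})^{-1}$.

At $\zeta=\pm i$, the operators (B.1) converge in norm as $|a|\to\infty$. The two limits are adjoint to each other. They are injective, because $H$ contains no nonzero constant, and so they have dense range. By the Trotter–Kato theorem they are resolvents of a self-adjoint operator $L_\infty$, and $f(L_a)\to f(L_\infty)$ in norm for every $f\in C_0(\mathbb R)$ [18, §VIII.7]. Letting $a\to-\infty$ shows that $L_\infty\le0$. Below, $L_\infty$ acts componentwise on $H$.

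Consider a block made of five consecutive phases:

| Coefficient | $MI$ | $0$ | $-M'I$ | $0$ | $A_p$ |
|---|---|---|---|---|---|
| Duration | $\theta T$ | $\varepsilon T$ | $(1-\theta)T$ | $\varepsilon T$ | $\tau$ |

**Lemma 4.** *Let $k\ge n$, $\varepsilon>0$ and $\beta_1>\dots>\beta_k>0$, with $\sum_{j\le l}\beta_j<\theta\sum_{j\le l}\Lambda_j$ for $l\le k$. There is a family $A_p$ as in Lemma 3, with $\eta=\min(M,\varepsilon)$, such that the following holds. For every large $T$ and a suitable $p$, the operator $\mathcal U$ of the block has simple eigenvalues*
$$\rho_j\in[\tfrac12e^{\beta_jT},2e^{\beta_jT}],\qquad j\le k,$$
*and the rest of its spectrum lies in $|\rho|<e^{\beta_kT/2}$.*

*Proof.* Fix $m_0\ge k$ with $m_0\beta_k/2>n\Lambda_1$.

*Step 1: choice of $J$.* Put
$$F=F_\varepsilon,\qquad K_\infty=e^{\theta L_\infty},\qquad K'_\infty=e^{(1-\theta)L_\infty},\qquad\mathcal Q=K'_\infty FK_\infty F .$$
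All these operators are injective. In any one component, let $f_m=\mathcal Q^{m-1}K'_\infty e^{-\varepsilon s}$.

The functions $f_m$ are linearly independent. Otherwise, cancelling the lowest power of $\mathcal Q$ in a linear relation gives $f_1=\mathcal Qv$ for some $v$. Cancelling $K'_\infty$ and the factor $e^{-\varepsilon s}$ then gives $1=K_\infty Fv$, which is impossible in $H$.

The functions $s^je^{-\varepsilon s}$, $j\ge0$, have dense span in each component, by analyticity and uniqueness of the Laplace transform. Hence, for large $J$, the matrix $(\langle s^je^{-\varepsilon s},f_m\rangle)_{j<J,\,m\le m_0}$ has rank $m_0$ in every component.

Let $X_m(s)$ be the diagonal matrix formed by the functions $f_m$ of the $n$ components. Arguing column by column, the linear map
$$\ell:(P_j)_{j<J}\longmapsto\Big(\sum_{j<J}P_j\int_0^\infty s^je^{-\varepsilon s}\mu(s)X_m(s)\,ds\Big)_{m\le m_0}$$
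is onto $(\mathbb R^{n\times n})^{m_0}$. Apply Lemma 3 with this $J$. This fixes $\tau$ independently of $T$.

*Step 2: the characteristic equation.* By (B.1), the first phase has the operator $\mathcal E\mathcal R\mathcal E^*+K$. Here $\mathcal R=e^{\theta T\Lambda}(\mathcal E^*\mathcal E)^{-1}$ is diagonal, and $K$ is the contraction belonging to the nonpositive spectrum. The third phase gives a contraction $K'$. Thus
$$\mathcal U=G_p\mathcal N(\mathcal E\mathcal R\mathcal E^*+K),\qquad\mathcal N=F_{\varepsilon T}K'F_{\varepsilon T}.$$
The operator $\mathcal Z=G_p\mathcal NK$ is bounded uniformly in $T$ and $p$, and $\mathcal U-\mathcal Z$ has rank at most $n$. By the Weinstein–Aronszajn formula [19, §IV.6], the spectrum of $\mathcal U$ in $|\rho|>\|\mathcal Z\|$ consists, with multiplicities, of the reciprocals of the zeros of
$$\Delta(w)=\det\Big(I-\sum_{m\ge1}w^mC_m\mathcal R\Big),\qquad C_m=\mathcal E^*\mathcal Z^{m-1}G_p\mathcal N\mathcal E .$$
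Moreover $\|C_m\|\le c^m$, with $c$ independent of $T$ and $p$.

*Step 3: prescribing $C_1,\dots,C_{m_0}$.* The dilation $(Dz)(s)=T^{(q-1)/2}z(s/T)$ is unitary on $H$. By (B.1), it conjugates $TL_a$ to $L_{aT^q}$ in each component. Therefore, as $T\to\infty$,
$$DF_{\varepsilon T}D^{-1}=F,\qquad DKD^{-1}\to K_\infty,\qquad DK'D^{-1}\to K'_\infty .$$

Also $DG_pD^{-1}\to I$ strongly, uniformly in $p$. It suffices to check this for bounded, compactly supported $z$. For such $z$, both $\sup_{[0,\tau]}|\mathcal OD^{-1}z|$ and $\|(F_\tau-I)D^{-1}z\|$ tend to zero, and (3.2) applies.

Finally, $DF_{\varepsilon T}\mathcal ET^{(1-q)/2}v\to e^{-\varepsilon s}v$ in $H$, by dominated convergence. It follows that the columns of
$$X_m^T:=D(K'F_{\varepsilon T}KG_pF_{\varepsilon T})^{m-1}K'F_{\varepsilon T}\mathcal E\,T^{(1-q)/2}$$
converge in $H$ to those of $X_m$, uniformly in $p$.

Formula (A.1) and a change of variables give
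$$C_mT^{(1-q)/2}=\int_0^\infty\widehat V_p(s/T)\,T^{(q-1)/2}\mu(s)e^{-\varepsilon s}X_m^T(s)\,ds .$$
Set $p_j=T^{j-J}P_jT^{(1-q)/2}$ with $|P|\le1$. Then $p\to0$, and
$$\widehat V_p(s/T)T^{(q-1)/2}=T^{-J}\Big(\sum_{j<J}P_js^j+o(1)s^J\Big)$$
uniformly in $s$ and $P$. So the continuous maps $P\mapsto(T^JC_mT^{(1-q)/2})_{m\le m_0}$ converge uniformly to $\ell$.

Composed with a linear right inverse of $\ell$, these maps converge to the identity on a small ball. By Brouwer's theorem, their images eventually contain a fixed ball about $0$. Thus, for large $T$, any matrices $C_1,\dots,C_{m_0}$ of norm at most $T^{-J-1}$ can be obtained.

*Step 4: placing the eigenvalues.* Write
$$\Pi(w)=\prod_{j\le k}(1-e^{\beta_jT}w)=\sum_{l=0}^k\pi_lw^l .$$
By the strict inequalities, there is $\delta>0$ such that the numbers $r_i=e^{(\theta\Lambda_i-\delta)T}$ satisfy $|\pi_l|\le r_1\cdots r_{\min(l,n)}$ for $1\le l\le k$ and large $T$.

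Let $\Omega(w)$ be the $n\times n$ matrix with ones on the subdiagonal, first row
$$\Omega_{1l}=-\frac{\pi_l}{r_1\cdots r_l}\quad(l<n),\qquad\Omega_{1n}=-\sum_{l=n}^k\frac{\pi_lw^{l-n}}{r_1\cdots r_n},$$
and zeros elsewhere. Expansion along the first row gives
$$\det\big(I-w\Omega(w)\operatorname{diag}(r_i)\big)=\Pi(w).$$
The polynomial $w\Omega(w)\operatorname{diag}(r_i)\mathcal R^{-1}$ has degree at most $m_0$ and coefficients $O(e^{-\delta T})$. By Step 3, choose $p$ so that it equals $\sum_{m\le m_0}w^mC_m$.

For $|w|\le e^{-\beta_kT/2}$, the tail $\sum_{m>m_0}w^mC_m\mathcal R$ is $O(e^{(\Lambda_1-m_0\beta_k/2)T})$. The remaining entries in $\Delta$ are $O(e^{\Lambda_1T})$. Hence, uniformly on this disc,
$$|\Delta(w)-\Pi(w)|=O\big(e^{(n\Lambda_1-m_0\beta_k/2)T}\big)\to0 .$$
For large $T$, one has $|\Pi|\ge\frac14$ on the boundary of the disc and on each circle $|w-e^{-\beta_jT}|=\frac12e^{-\beta_jT}$. By Rouché's theorem, $\Delta$ has one simple zero inside each small circle and no other zero in the disc. These zeros are real by conjugation symmetry. ∎

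The block can be made smooth by multiplying it by a scalar cutoff, with values in $[0,1]$, that vanishes near the endpoints of the phases. Take the cutoff equal to $1$ outside sufficiently short neighbourhoods of these endpoints. By Lemma 2 ii), the $k$ leading eigenvalues then change arbitrarily little. They remain real, simple, and larger in modulus than the rest of the spectrum.

### C. Joining the blocks

**Lemma 5.** *Let $u_1,\dots,u_l$ and $v_1,\dots,v_l$ be linearly independent families in $H$. The coefficients $A\in C_c^\infty((0,1);\mathbb R^{n\times n})$ with $\det(\langle v_i,U(1,0)u_j\rangle)\ne0$ form an open dense set for the supremum norm.*

*Proof.* Openness follows from Lemma 2 ii). In a given nonempty open set, choose $A$ for which the matrix has maximal rank $r$, and suppose $r<l$. After changing both bases, the matrix is $\operatorname{diag}(I_r,0)$.

Its leading minor of order $r+1$ vanishes for all nearby coefficients. So the derivative of $\langle v_{r+1},Uu_{r+1}\rangle$ vanishes in every direction $\dot A$. By (3.2), this derivative is
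$$\big\langle v_{r+1},\mathcal C(I-A\mathcal I)^{-1}\dot A(I-\mathcal IA)^{-1}\mathcal Ou_{r+1}\big\rangle=\int_0^1\tilde\xi(1-t)^\top\dot A(t)\xi(t)\,dt .$$
Here $\xi$ is the output of $u_{r+1}$, and $\tilde\xi$ is the output of $v_{r+1}$ for the coefficient $A(1-t)^\top$. By Lemma 2 v), both are nonzero on open dense sets. So the integral is nonzero for some $\dot A$, a contradiction. ∎

*Proof of Proposition 2.* For each $k\ge n$, take $\beta_j=(1-\delta)\lambda_j+\delta^2(k+1-j)$ for $j\le k$. Choose $\delta>0$ so small that Lemma 4 applies and $|\beta_j-\lambda_j|<1/k$. Use $\varepsilon=1/k$ and a large $T\ge k(1+\tau)$, and smooth the block. Call its length $T_k$ and its operator $\mathcal U_k$. For each fixed $l$,
$$b_{k,l}:=T_k^{-1}\ln(\rho_1\cdots\rho_l)\longrightarrow\lambda_1+\dots+\lambda_l\qquad(k\to\infty). \tag{C.1}$$

For $l\le k$, the product $\rho_1\cdots\rho_l$ is a simple dominant eigenvalue of $\wedge^l\mathcal U_k$. Thus
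$$e^{-NT_kb_{k,l}}\wedge^l\mathcal U_k^N\longrightarrow u_{k,l}\langle v_{k,l},\cdot\rangle\qquad(N\to\infty) \tag{C.2}$$
in norm, where $u_{k,l}$ and $v_{k,l}$ are exterior products of right and left eigenvectors.

By Lemma 5, there is a smooth connecting coefficient on a unit interval, of norm at most $\min(M,1/k)$, whose operator $\mathcal W_k$ satisfies
$$\langle v_{k+1,l},\wedge^l\mathcal W_k\,u_{k,l}\rangle\ne0\qquad\text{for all }l\le k .$$
Choose $c_k>0$ so small that the open cones
$$\mathcal G_{k,l}=\{\omega\in\wedge^lH:\ |\langle v_{k,l},\omega\rangle|>c_k\|\omega\|\},\qquad l\le k,$$
are nonempty, and contain $\wedge^l\mathcal W_{k-1}u_{k-1,l}$ whenever $k>n$ and $l<k$.

Stage $k$ occupies $[\sigma_k,\sigma_{k+1}]$, with $\sigma_n=0$. It consists of $N_k$ copies of block $k$, followed by connector $k$. There are constants $B_k\ge1$, independent of all the repetition numbers, with the following property. If $N_k$ is large, then for $l\le k$, $\omega\in\mathcal G_{k,l}$ and $t\in[\sigma_k,\sigma_{k+1}]$,
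$$\begin{aligned}
\|\wedge^lU(t,\sigma_k)\|&\le B_ke^{b_{k,l}(t-\sigma_k)},\\
\|\wedge^lU(t,\sigma_k)\omega\|&\ge B_k^{-1}e^{b_{k,l}(t-\sigma_k)}\|\omega\|,\\
\wedge^lU(\sigma_{k+1},\sigma_k)\omega&\in\mathcal G_{k+1,l}.
\end{aligned} \tag{C.3}$$
Indeed, at the ends of blocks, the upper bound follows from (C.2), and the lower bound follows by pairing with $v_{k,l}$. By (C.2), the direction after $N_k$ blocks is uniformly close to that of $\pm u_{k,l}$. This gives the lower bound and the inclusion after the connector. At intermediate times, compare with the preceding endpoint for the upper bound and with the following endpoint for the lower bound, using (3.3).

Now take $N_k$ so large that also
$$\sigma_{k+1}\ge k\Big(T_{k+1}+\sum_{i=n}^{k+1}\ln B_i\Big). \tag{C.4}$$
Fix $l$ and $r$, and choose $k\ge\max(l,n)$ with $\sigma_k\ge r$. By Lemma 2 iv), $\wedge^lU(\sigma_k,r)$ has dense range, so it maps some vector into $\mathcal G_{k,l}$. Iterate (C.3), using this vector for the lower bound. By (C.4), the constants contribute $o(t)$ to the logarithms. Then (C.1) gives
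$$\lim_{t\to\infty}\frac1t\ln\|\wedge^lU(t,r)\|=\lambda_1+\dots+\lambda_l .$$
Taking differences in $l$ shows that the spectrum is $(\lambda_j)$.

Finally, let $aI$ consist of the first four phases of the smoothed blocks, and let $A_1$ consist of the fifth phases and the connectors. Property i) is immediate. The first and third phases occupy fractions of block $k$ that tend to $\theta$ and $1-\theta$, and $T_k\to\infty$. The connectors have density zero, and an unfinished block has length $o(t)$ by (C.4). This proves ii) and iii). ∎
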